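\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{\(C^{1,1}\) Regularity of Complex Hessian Green Functions\\ by the Comparison Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gao, Ma, Yu and Zhang that the Green function of the complex \(k\)-Hessian operator, \(1\le k<n\), on a \((k-1)\)-pseudoconvex domain is \(C^{1,1}\) up to the boundary away from the pole, with real Hessian bounded by \(C|z|^{-2n/k}\). We estimate second differences of the weak solution by comparing it with its images under similarities of \(\C^n\). The boundary estimate is obtained in the same way, so neither approximating problems nor a priori estimates for them are needed. The argument also covers the pluricomplex Green function.
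\end{abstract}

\section{Introduction}

Let \(\Omega\subset\C^n\) be a bounded domain with \(0\in\Omega\), and let \(1\le k<n\). The Green function of the complex \(k\)-Hessian operator is the solution of
\begin{equation}\label{eq:green}
\begin{cases}
(dd^cu)^k\wedge\omega^{n-k}=0&\quad\text{in }\Omega\setminus\{0\},\\
u=-1&\quad\text{on }\partial\Omega,\\
u=-|z|^{2-\frac{2n}{k}}+O(1)&\quad\text{as }z\to0,
\end{cases}
\end{equation}
where \(\omega=dd^c|z|^2\). A solution is a function \(u\in C(\overline\Omega\setminus\{0\})\) that is \(k\)-subharmonic in \(\Omega\setminus\{0\}\) and satisfies the equation in the weak sense of B\l{}ocki \cite{Blocki2005}. We write \(Du\) and \(D^2u\) for the real gradient and the real Hessian. Our purpose is to give a simple proof of the following theorem of Gao, Ma, Yu and Zhang \cite[Theorem 1.1]{GMYZ}.

\begin{theorem}\label{thm:main}
Let \(1\le k<n\), and let \(\Omega\subset\C^n\) be a smooth bounded \((k-1)\)-pseudoconvex domain with \(0\in\Omega\). The solution \(u\) of \eqref{eq:green} belongs to \(C^{1,1}_{\mathrm{loc}}(\overline\Omega\setminus\{0\})\), and
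\[
|D^2u(z)|\le C|z|^{-\frac{2n}{k}}\qquad\text{for a.e. }z\in\overline\Omega\setminus\{0\},
\]
with \(C\) depending only on \(n\), \(k\) and \(\Omega\).
\end{theorem}

The question was first studied for \(k=n\), where the pole is logarithmic and \(u\) is the pluricomplex Green function. On strongly pseudoconvex domains, B.~Guan \cite{Guan1998} obtained \(C^{1,\alpha}\) regularity and B\l{}ocki \cite{Blocki2000} obtained \(C^{1,1}\) regularity. For \(k<n\), Gao, Ma and Zhang \cite{GMZ} showed that \eqref{eq:green} has a unique solution and that it is \(C^{1,\alpha}\). They constructed a subsolution, solved nondegenerate equations on \(\Omega\setminus\overline{B_r}\) by Li's theorem \cite{Li2004}, and proved estimates that are uniform in the approximation. These include a weighted gradient estimate and second derivative estimates on both \(\partial\Omega\) and \(\partial B_r\).

The proof of Theorem~\ref{thm:main} in \cite{GMYZ} starts from those estimates. It carries the Hessian bound from the boundary to the interior by differentiating the approximating equation twice along flows of rotations and dilations. Ma, Wu and Zhu \cite{MWZ} have since adapted this scheme to the octonionic Monge--Amp\`ere equation.

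We work with \(u\) itself and use none of the estimates of \cite{GMZ,GMYZ}. The only tool from nonlinear theory is the comparison principle. Theorem~\ref{thm:main} follows at once from subharmonicity and the next inequality.

\begin{theorem}\label{thm:difference}
Under the hypotheses of Theorem~\ref{thm:main}, there are constants \(M,t_0>0\) such that
\begin{equation}\label{eq:difference}
u(x+h)+u(x-h)-2u(x)\le M\,\frac{|h|^2}{|x|^2}\,|u(x)|
\end{equation}
whenever \(x,\,x\pm h\in\Omega\) and \(0<|h|\le t_0|x|\).
\end{theorem}

The proof rests on two observations. First, there is a matrix \(B\) with \(Bx=h\) such that both \(I+B\) and \(I-B\) are multiples of unitary matrices. Hence \(u(z+Bz)+u(z-Bz)\) is \(k\)-subharmonic, and we can compare it with \((2-M|h|^2/|x|^2)\,u(z)\). Near the pole the comparison is decided by the leading term in \eqref{eq:green}, so no estimate is needed there. Second, the required inequality at \(\partial\Omega\) follows from two more comparisons. One bounds the oscillation of \(u\) on a level set of a defining function. The other turns this bound into a lower barrier between that level set and \(\partial\Omega\).

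Several ideas come from earlier work. The use of rotations and dilations about the pole, with a multiple of \(u\) absorbing the errors, is taken from \cite{GMYZ}. Comparing a solution with its translates goes back to Walsh \cite{Walsh}. Second differences along holomorphic maps were used by Bedford and Taylor \cite{BT} and, for Green functions, by B\l{}ocki \cite{Blocki2000}. Lemma~\ref{lem:level} below is a finite difference version of the mixed derivative estimate of Caffarelli, Nirenberg and Spruck \cite{CNS}, which uses infinitesimal rotations; see also \cite{MWZ}. The barrier in Proposition~\ref{prop:boundary} takes the place of the usual double normal estimate.

Both theorems are proved in Section~\ref{sec:hessian}. Section~\ref{sec:ma} records the one change needed for the complex Monge--Amp\`ere equation. The further results of \cite{GMYZ}, on approximating solutions and exterior problems, are not needed and are not treated here.

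\section{The Second Difference Estimate for the Complex Hessian Equation}\label{sec:hessian}

In this section \(1\le k<n\) and \(\gamma=2-2n/k<0\). We identify \(\C^n\) with \(\R^{2n}\), so that gradients are vectors in \(\C^n\) and the real transpose of a complex matrix \(T\) is its conjugate transpose \(T^*\). A \emph{similarity of ratio} \(\lambda>0\) is a matrix \(\lambda U\) with \(U\) unitary. Positive constants depend only on \(n,k,\Omega\) and on \(u\), which these data determine. The constant \(C\) may change from line to line.

We begin with a fact from linear algebra.

\begin{lemma}\label{lem:linear}
Let \(x,h\in\C^n\) with \(|h|<|x|\). There is a complex matrix \(B\) such that \(Bx=h\), \(\norm{B}=|h|/|x|\), and \(I\pm B\) are similarities, of ratios \(|x\pm h|/|x|\).
\end{lemma}

\begin{proof}
Write \(h=ax+v\) with \(a\in\R\) and \(\operatorname{Re}(v^*x)=0\), and put \(b=|v|/|x|\). The vectors \(p=bx\) and \(q=-iv\) have the same length, and \(q^*p\) is real. Hence the Householder reflection
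\[
R=I-2\,\frac{(p-q)(p-q)^*}{|p-q|^2}\qquad(R=I\text{ if }p=q)
\]
satisfies \(Rp=q\) and \(R=R^*=R^{-1}\). For \(B=aI+ibR\) we get
\[
Bx=h,\qquad B^*B=(a^2+b^2)I,\qquad (I\pm B)^*(I\pm B)=\bigl((1\pm a)^2+b^2\bigr)I.
\]
The norm and the ratios are found by applying these matrices to \(x\).
\end{proof}

We recall the basic properties of \(k\)-subharmonic functions from \cite{Blocki2005}; see also \cite[Section 2]{GMZ}. They are subharmonic and form a convex cone containing the real affine functions. The class is invariant under translations and similarities, since these preserve \(\omega\) up to a factor. A \(C^2\) function is \(k\)-subharmonic exactly when the eigenvalues of its complex Hessian lie in the closure of the open cone \(\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}\). Finally, we have B\l{}ocki's comparison principle.

\medskip
\noindent\textbf{Comparison principle.} \emph{Let \(G\subset\C^n\) be a bounded open set, and let \(v,w\in C(\overline G)\) be \(k\)-subharmonic in \(G\). If \((dd^cw)^k\wedge\omega^{n-k}=0\) in \(G\) and \(v\le w\) on \(\partial G\), then \(v\le w\) in \(G\).}
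\medskip

Let \(d\) be the signed distance to \(\partial\Omega\), positive in \(\Omega\). By definition \cite[Section 2]{GMZ}, \((k-1)\)-pseudoconvexity means that for some \(C_\Omega>0\) the complex Hessian of \(-d+C_\Omega d^2\) has eigenvalues in \(\Gamma_k\) on \(\partial\Omega\). Multiply this function by a large constant and modify it away from \(\partial\Omega\). We obtain \(\rho\in C^\infty(\C^n)\), constant outside a compact set, such that \(\Omega=\{\rho<0\}\), \(\partial\Omega=\{\rho=0\}\), and \(\rho-|z|^2\) is \(k\)-subharmonic near \(\partial\Omega\). Fix \(\delta>0\) so small that the closure of the collar
\[
N=\{-2\delta<\rho<0\}
\]
contains neither the origin nor a critical point of \(\rho\), and
\begin{equation}\label{eq:rho}
\rho\ \text{ and }\ \rho-|\cdot-z|^2\ \text{ are \(k\)-subharmonic in \(N\), for every }z\in\C^n.
\end{equation}

Put \(w=u+1\). The strong maximum principle gives \(w<0\) in \(\Omega\setminus\{0\}\). Moreover, there are constants \(c_0,C_0>0\) with
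\begin{equation}\label{eq:hopf}
C_0\rho\le w\le c_0\rho\qquad\text{on }\overline N.
\end{equation}
The first inequality holds on \(\partial N\) for large \(C_0\), hence in \(N\) by comparison. The second is Hopf's lemma: \(1-e^{-K\rho}\) is superharmonic in \(N\) for large \(K\), so \(w\le\varepsilon(1-e^{-K\rho})\le\varepsilon K\rho\) for small \(\varepsilon>0\).

The following lemma is all that we need at the pole.

\begin{lemma}\label{lem:pole}
Let \(T_1,\dots,T_m\) be similarities of ratios \(\lambda_1,\dots,\lambda_m\), let \(0<\mu<\sum_j\lambda_j^\gamma\), and let \(G=\Omega\cap\bigcap_jT_j^{-1}\Omega\). If \(\sum_ju(T_jz)\le\mu u(z)\) on \(\partial G\), then the same inequality holds in \(G\setminus\{0\}\).
\end{lemma}

\begin{proof}
By \eqref{eq:green}, \(\sum_ju(T_jz)/u(z)\to\sum_j\lambda_j^\gamma>\mu\) as \(z\to0\). Since \(u<0\), the inequality holds for \(0<|z|\le r\) when \(r\) is small. Now apply the comparison principle in \(G\setminus\overline{B_r}\).
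\end{proof}

\begin{lemma}\label{lem:lipschitz}
The function \(u\) is Lipschitz on compact subsets of \(\overline\Omega\setminus\{0\}\).
\end{lemma}

\begin{proof}
Let \(x,x+h\in\Omega\), with \(x\ne0\) and \(t=|h|/|x|>0\) small. Take \(B\) from Lemma~\ref{lem:linear}, and put \(T=I+B\) and \(G=\Omega\cap T^{-1}\Omega\). If \(z\in\partial G\), then \(z\) or \(Tz\) lies on \(\partial\Omega\), so \(-Ct\le\rho(z)\le0\). By \eqref{eq:hopf} and \(u\le-1\),
\[
u(Tz)-u(z)\le-w(z)\le Ct\le-Ct\,u(z)\qquad\text{on }\partial G.
\]
The ratio \(\lambda\) of \(T\) satisfies \(\lambda^\gamma\ge(1+t)^\gamma\ge1-|\gamma|t\). Thus, for a fixed \(L>\max\{C,|\gamma|\}\) and \(t<1/L\), Lemma~\ref{lem:pole} applies with \(\mu=1-Lt\). At \(z=x\) it gives
\[
u(x+h)-u(x)\le L\,\frac{|h|}{|x|}\,|u(x)|.
\]
This extends by continuity to \(x,x+h\in\overline\Omega\). Exchanging the two points proves the lemma.
\end{proof}

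On level sets of \(\rho\) close to the boundary, the Lipschitz constant is much smaller.

\begin{lemma}\label{lem:level}
There is a constant \(C_1\) such that, if \(0<s\le\delta\) and \(\rho(y)=\rho(z)=-s\), then
\[
w(y)-w(z)\le C_1s\,|y-z|.
\]
\end{lemma}

\begin{proof}
Put \(\tau=|y-z|\). Since \(w(y)-w(z)\le C_0s\) by \eqref{eq:hopf}, we may assume that \(\tau\) is less than a small fixed constant. Apply Lemma~\ref{lem:linear} with \(x=D\rho(y)\) and \(h=D\rho(z)-D\rho(y)\). Then \(T=(I+B)^*\) is a similarity with \(T^*D\rho(y)=D\rho(z)\) and \(\norm{T-I}\le C\tau\). Set
\[
g(\zeta)=y+T(\zeta-z).
\]
The function \(\rho\circ g-\rho\) and its gradient vanish at \(z\). On a fixed ball containing \(\overline\Omega\) we have \(|g(\zeta)-\zeta|\le C\tau\), and therefore \(|D^2(\rho\circ g-\rho)|\le C\tau\). By Taylor's formula,
\begin{equation}\label{eq:contact}
|\rho(g(\zeta))-\rho(\zeta)|\le C\tau|\zeta-z|^2\qquad\text{for }\zeta\in\overline\Omega.
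\end{equation}

Let \(G=N\cap g^{-1}(\Omega)\), which contains \(z\). As \(\tau\) is small, \(\overline G\) and \(g(\overline G)\) lie in a fixed compact subset of \(\overline\Omega\setminus\{0\}\). We claim that
\[
w(g(\zeta))-w(\zeta)\le C\tau|\zeta-z|^2\qquad\text{for }\zeta\in\partial G.
\]
There are three cases.
\begin{itemize}
\item If \(\zeta\in\partial\Omega\), the left side is at most \(0\).
\item If \(g(\zeta)\in\partial\Omega\), it equals \(-w(\zeta)\le-C_0\rho(\zeta)=C_0\bigl(\rho(g(\zeta))-\rho(\zeta)\bigr)\), and \eqref{eq:contact} applies.
\item If \(\rho(\zeta)=-2\delta\), it is at most \(C\tau\) by Lemma~\ref{lem:lipschitz}, while \(|\zeta-z|\ge\delta/\sup|D\rho|\).
\end{itemize}
The claim follows. Since \(\rho\le0\), it implies
\[
w(g(\zeta))+C\tau\bigl(\rho(\zeta)-|\zeta-z|^2\bigr)\le w(\zeta)\qquad\text{on }\partial G.
\]
The left side is \(k\)-subharmonic in \(G\) by \eqref{eq:rho}, so the inequality holds in \(G\). At \(\zeta=z\) it reads \(w(y)-C\tau s\le w(z)\).
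\end{proof}

We can now estimate second differences that touch the boundary.

\begin{proposition}\label{prop:boundary}
There are constants \(C_2,h_0>0\) with the following property. If \(|h|\le h_0\), the points \(z,z+h,z-h\) lie in \(\overline\Omega\), and at least one of them lies on \(\partial\Omega\), then
\[
w(z+h)+w(z-h)-2w(z)\le C_2|h|^2.
\]
\end{proposition}

\begin{proof}
Choose \(h_0\) so that \(\rho\ge-\delta\) at all three points. If \(z\in\partial\Omega\), the left side is at most \(0\). Otherwise we may assume that \(z-h\in\partial\Omega\). Put \(y=z+h\). We must bound \(w(y)-2w(z)\), and Taylor's formula gives
\begin{equation}\label{eq:taylor}
|\rho(y)|\le C|h|,\qquad \rho(y)-2\rho(z)\le C|h|^2.
\end{equation}
If \(\rho(z)\le\rho(y)\), then \(-\rho(z)\le C|h|^2\) by \eqref{eq:taylor}, and so \(w(y)-2w(z)\le-2C_0\rho(z)\le C|h|^2\).

Suppose now that \(\rho(y)<\rho(z)<0\). Put \(s=-\rho(y)\) and \(\theta=w(y)/\rho(y)\), so that \(c_0\le\theta\le C_0\) by \eqref{eq:hopf}. In the layer \(S=\{-s<\rho<0\}\), which contains \(z\), consider
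\[
\psi(\zeta)=\theta\rho(\zeta)-c_0|\zeta-y|^2-\frac{C_1^2}{4c_0}\,s^2.
\]
It is \(k\)-subharmonic by \eqref{eq:rho}, because \(\theta\ge c_0\). On \(\partial\Omega\) we have \(\psi\le0=w\). On \(\{\rho=-s\}\) we have \(\theta\rho=w(y)\), so the arithmetic-geometric mean inequality and Lemma~\ref{lem:level} give
\[
\psi(\zeta)\le w(y)-C_1s|\zeta-y|\le w(\zeta).
\]
By comparison, \(\psi\le w\) in \(S\). In particular \(w(z)\ge\theta\rho(z)-C|h|^2\), since \(s\le C|h|\). Using \eqref{eq:taylor} once more,
\[
w(y)-2w(z)\le\theta\bigl(\rho(y)-2\rho(z)\bigr)+C|h|^2\le C|h|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:difference}]
Put \(M=C_2\max_{\overline\Omega}|z|^2+|\gamma|+1\), and choose \(t_0>0\) with \(Mt_0^2<1\) and \(t_0\max_{\overline\Omega}|z|\le h_0\). Let \(t=|h|/|x|\le t_0\), take \(B\) from Lemma~\ref{lem:linear}, and set
\[
G=\{z\in\Omega:\ z+Bz\in\Omega,\ z-Bz\in\Omega\}.
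\]
Then \(x\in G\). If \(z\in\partial G\), the points \(z,z\pm Bz\) lie in \(\overline\Omega\) and one of them lies on \(\partial\Omega\). Since \(|Bz|\le t|z|\) and \(u\le-1\), Proposition~\ref{prop:boundary} gives
\begin{equation}\label{eq:global}
u(z+Bz)+u(z-Bz)\le(2-Mt^2)\,u(z)
\end{equation}
on \(\partial G\). The ratios \(\lambda_\pm=|x\pm h|/|x|\) of \(I\pm B\) satisfy \(\lambda_+^2+\lambda_-^2=2(1+t^2)\). By the convexity of \(r\mapsto r^{\gamma/2}\),
\[
\lambda_+^\gamma+\lambda_-^\gamma\ge2(1+t^2)^{\gamma/2}\ge2-|\gamma|t^2>2-Mt^2.
\]
Hence \eqref{eq:global} holds in \(G\setminus\{0\}\) by Lemma~\ref{lem:pole}. At \(z=x\) it is \eqref{eq:difference}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:green} and continuity, \(|u|\le C|z|^\gamma\) in \(\Omega\setminus\{0\}\). Let \(\xi\in\R^{2n}\) be a unit vector. Take \(h=\varepsilon\xi\) in \eqref{eq:difference}, divide by \(\varepsilon^2\), and let \(\varepsilon\to0\). We obtain
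\[
u_{\xi\xi}\le C|z|^{-2n/k}
\]
in the sense of distributions in \(\Omega\setminus\{0\}\). Completing \(\xi\) to an orthonormal basis and using \(\Delta u\ge0\), we also get \(u_{\xi\xi}\ge-(2n-1)C|z|^{-2n/k}\). Thus each \(u_{\xi\xi}\) is a function satisfying these bounds, and polarization gives \(|D^2u|\le C|z|^{-2n/k}\) almost everywhere. For small \(r>0\), the function \(u\) therefore lies in \(W^{2,\infty}(\Omega\setminus\overline{B_r})\). This domain is smooth, so \(u\in C^{1,1}(\overline\Omega\setminus B_r)\).
\end{proof}

\section{The Second Difference Estimate for the Complex Monge--Amp\`ere Equation}\label{sec:ma}

Now let \(k=n\ge2\), and let \(\Omega\) be a smooth bounded strongly pseudoconvex domain containing the origin. Its pluricomplex Green function \(u\) is plurisubharmonic and continuous on \(\overline\Omega\setminus\{0\}\). It vanishes on \(\partial\Omega\), satisfies \((dd^cu)^n=0\) in \(\Omega\setminus\{0\}\), and equals \(\log|z|+O(1)\) near \(0\); see \cite{Demailly}. The same similarities give B\l{}ocki's theorem \cite{Blocki2000}.

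\begin{proposition}
We have \(u\in C^{1,1}_{\mathrm{loc}}(\overline\Omega\setminus\{0\})\) and \(|D^2u(z)|\le C|z|^{-2}\) almost everywhere.
\end{proposition}

\begin{proof}
Take \(w=u\); then \eqref{eq:rho} and \eqref{eq:hopf} hold as before. With \(T_j\) and \(G\) as in Lemma~\ref{lem:pole}, we replace that lemma by the following statement: if \(\kappa\) is a constant and
\[
\sum_{j=1}^mu(T_jz)\le m\,u(z)+\kappa
\]
on \(\partial G\), then the same inequality holds in \(G\setminus\{0\}\). Indeed, for \(0<\mu<m\) we have \(\sum_ju(T_jz)\le\mu u(z)+\kappa\) on \(\partial G\) because \(u\le0\), and near \(0\) because the pole is logarithmic. Apply the comparison principle and let \(\mu\to m\).

With \(m=1\) and \(\kappa=Ct\), the proof of Lemma~\ref{lem:lipschitz} now gives \(u(x+h)-u(x)\le C|h|/|x|\). Lemma~\ref{lem:level} and Proposition~\ref{prop:boundary} do not involve the pole and remain valid. With \(m=2\) and \(\kappa=Ct^2\), the proof of Theorem~\ref{thm:difference} gives
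\[
u(x+h)+u(x-h)-2u(x)\le C|h|^2/|x|^2 .
\]
We conclude as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
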